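\documentclass[leqno, 12pt]{amsart}
\usepackage{amssymb, enumerate, mathtools, mathrsfs, hyperref}
\hypersetup{colorlinks,linkcolor={blue},citecolor={blue},urlcolor={cyan}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\newterm}{\textsf}
\newcommand{\kk}{\mathsf k}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
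\newcommand{\RR}{\mathbb R}
\newcommand{\rH}{\widetilde H}
\newcommand{\tnabla}{\widetilde\nabla}

\title{Syzygies of toric window algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Craw and Quintero V\'elez that a consistent toric algebra, whose global dimension is the dimension of its center, has its minimal bimodule resolution supported on a toric cell complex. A single example, which is a noncommutative crepant resolution, works over every field. To find it, we compute the graded Betti numbers of the algebras attached to zonotopal windows, as the cohomology of a difference of two zonotopes. We then show that every finite simplicial complex occurs in the minimal resolution of such an algebra. In particular, the Betti numbers can depend on the characteristic, and in characteristic zero no finite set of scalars suffices to write down all of the differentials.
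\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In 1998, Bayer and Sturmfels showed how to read off free resolutions of monomial modules from labelled cell complexes \cite{BS}. Dimer models supply a noncommutative counterpart. An algebraically consistent dimer model gives a noncommutative crepant resolution (NCCR) of a Gorenstein toric threefold, and the minimal bimodule resolution of this algebra is visible in a quiver drawn on a real torus \cite{Br}.

Craw and Quintero V\'elez proposed an extension of this picture to all dimensions \cite{CQV}. They attach a superpotential to the \emph{toric algebra} $A=\End(\bigoplus E_i)$ of any collection of rank one reflexive sheaves on a Gorenstein affine toric variety $X$, and they call $A$ \emph{consistent} if the superpotential determines its relations. For abelian skew group algebras and for dimer algebras, they construct a \emph{toric cell complex} $\Delta$ in a real torus, with an incidence function $\varepsilon\colon\Delta\times\Delta\to\{0,\pm1\}$. They prove in these cases that the minimal bimodule resolution of $A$ has one generator $[\eta]$ for each cell, with differential
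\begin{equation}\label{eq: cellular}
\partial\,[\eta]=\sum_{\eta'\text{ a facet of }\eta}\varepsilon(\eta,\eta')\;p_{\eta,\eta'}\,[\eta']\,q_{\eta,\eta'}.
\end{equation}
Here $p_{\eta,\eta'}$ and $q_{\eta,\eta'}$ are paths which measure the difference between the two cells. They also work out an example of dimension four, and they predict the following.

\begin{conj}[{\cite[Conjecture 6.4]{CQV}}]\label{conj: CQV}
Let $A$ be a consistent toric algebra whose global dimension is $\dim X$. Then the toric cell complex of $A$ exists, and the associated complex \eqref{eq: cellular} is the minimal projective bimodule resolution of $A$.
\end{conj}

Prabhu-Naik later used the conjectural construction in his work on tilting bundles on smooth toric Fano fourfolds \cite{PN}. Note that minimality is the heart of the matter, since order complexes always give a non-minimal cellular resolution, see \cite[\S6]{FH}.

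We show that the conjecture is false, however the cells are chosen. Our argument uses only the shape of formula \eqref{eq: cellular}, which we axiomatize under the name \emph{incidence complex} (Definition~\ref{def: incidence}). The cells need not lie in a torus or form a CW complex.

\begin{theorem}\label{thm: main}
There is a toric algebra $A$ on a Gorenstein affine toric variety $X$, defined by lattice data independent of the field $\kk$, such that the following hold for every $\kk$.
\begin{enumerate}
\item $A$ is consistent, is an NCCR of $X$, and has global dimension $\dim X$.
\item The minimal projective bimodule resolution of $A$ does not come from an incidence complex.
\end{enumerate}
Hence Conjecture~\ref{conj: CQV} fails in every characteristic.
\end{theorem}

Our examples are among the NCCRs of \v Spenko and Van den Bergh for quasi-symmetric torus actions \cite{SVdB}, with translated windows as in \cite{HLS}. Such an algebra is given by a weight map $\beta\colon\ZZ^d\to\ZZ^r$ and a zonotope $\nabla\subset\RR^r$. We call it a \emph{window algebra} (Definition~\ref{def: window}). Its graded Betti numbers are the dimensions of vector spaces $T_j(u,v)$, where $u\le v$ are lattice points whose weights lie in $\nabla$. They admit a formula in the style of Hochster's \cite{Ho77}.

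\begin{theorem}\label{thm: intro formula}
For a window algebra, $T_j(u,v)=0$ unless $v-u$ is the indicator vector of a set $I$. In that case
\[
T_j(u,v)\cong \rH^{\,|I|-1-j}\big(\beta([u,v])\setminus\nabla\big),
\]
where $[u,v]\subset\RR^d$ is the cube with opposite corners $u$ and $v$.
\end{theorem}

The cubes which fit inside the window contribute the expected Koszul syzygies. All other syzygies come from cubes which stick out of it, and we prove that these can be as complicated as one likes.

\begin{theorem}\label{thm: intro universal}
Let $K$ be a finite simplicial complex. There is a consistent window algebra such that the reduced cohomology groups of all induced subcomplexes of $K$ occur among the spaces $T_j(u,v)$. Up to sign, the restriction maps obtained by deleting one vertex occur as components of the differential of its minimal resolution.
\end{theorem}

Theorem~\ref{thm: main} follows by choosing a $2$-complex $K$ whose vertex deletions single out five lines in the plane $H^2(K)$. Equations with coefficients $0,\pm1$ can describe only four. As further consequences, the Betti numbers of a toric NCCR can depend on the characteristic (Corollary~\ref{cor: characteristic}), and in characteristic zero no finite set of scalars can take the place of $\{0,\pm1\}$ (Corollary~\ref{cor: finite set}).

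Let us place the method in context. That Betti numbers are computed by open intervals in a poset is classical for incidence algebras \cite{Ci}, and was extended to path algebras with cancellative binomial relations by Favero and Huang \cite[\S6]{FH}. Differences of polytopes compute the cohomology of toric line bundles, by Altmann and Ploog \cite{AP}. For monomial ideals, the idea of obstructing cellularity through the coefficients of the differential is due to Reiner and Welker \cite{RW}, and Velasco found minimal resolutions supported on no CW complex \cite{Ve}. The difficulty here is to produce such behavior in an algebra which is both consistent and a crepant resolution. We have not tried to minimize the dimension of $X$, which is large.

\section{Notation and conventions}

\subsection{The base field}
We work over an arbitrary field $\kk$. Homology and cohomology have coefficients in $\kk$ unless stated otherwise, and $\rH_{-1}(\emptyset)=\rH^{-1}(\emptyset)=\kk$.

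\subsection{Boxes}
We order $\RR^d$ coordinatewise and write $[a,b]=\{y\in\RR^d: a\le y\le b\}$. The standard basis vectors are $e_i$, and $e_I=\sum_{i\in I}e_i$ for $I\subseteq\{1,\dots,d\}$.

\subsection{Posets}
We identify a finite poset with its order complex. We use three standard facts, all of which can be found in \cite[\S10]{Bj}.
\begin{itemize}
\item (Nerve lemma.) Suppose that a polyhedron is a finite union of subpolyhedra whose nonempty intersections are all contractible. Then it is homotopy equivalent to the nerve of this cover.
\item An order-preserving self-map $f$ with $f\ge\mathrm{id}$, or with $f\le\mathrm{id}$, is a homotopy equivalence onto its image.
\item (Quillen's fiber lemma.) An order-preserving map $f$ is a homotopy equivalence if all of the posets $\{p: f(p)\le q\}$ are contractible.
\end{itemize}

\subsection{Toric algebras}
We recall the definitions of \cite[\S\S2--3]{CQV}. Let $X=\Spec R$ be a normal Gorenstein affine toric variety with a torus-fixed point, and let $P=\kk[x_1,\dots,x_d]$ be its Cox ring. Let $\mathscr E$ be a finite collection of distinct rank one reflexive sheaves. Homomorphisms between its members are spanned by monomials of $P$.

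The \newterm{quiver of sections} $Q$ has vertex set $\mathscr E$. Its arrows are the nonconstant monomial maps which are not composites of two nonconstant ones. A path $p$ has a label $\Div(p)\in\NN^d$, the exponent of its monomial. The \newterm{toric algebra} is
\[
A=\End_R\Big(\bigoplus_{E\in\mathscr E}E\Big)=\kk Q/J_{\mathscr E},
\]
where $J_{\mathscr E}$ is generated by the differences of paths with the same head, tail and label.

The \newterm{superpotential} $W$ is the sum of the cycles with label $(1,\dots,1)$. For a path $q$, the derivative $\partial_qW$ is the sum of the paths which complete $q$ to such a cycle. The ideal $J_W\subseteq J_{\mathscr E}$ is generated by the differences $p^+-p^-$, where $\partial_qW=p^++p^-$ is a sum of exactly two paths sharing neither their first nor their last arrow. The algebra $A$ is \newterm{consistent} if $J_W=J_{\mathscr E}$. It is an \newterm{NCCR} if it has finite global dimension and is a maximal Cohen--Macaulay $R$-module.

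\subsection{Resolutions}
The algebra $A$ is $\NN^d$-graded by labels, and its degree zero part is a product of copies of $\kk$. All modules and resolutions are $\ZZ^d$-graded. A complex of projectives is \newterm{minimal} if the entries of its differential lie in the ideal $A_+$ generated by the arrows. Minimal resolutions exist and are unique up to isomorphism \cite{Ei}. The minimal bimodule resolution of $A$ is split exact on either side. Hence its tensor product with a vertex simple module is the minimal resolution of that module.

\section{Window algebras}

\subsection{Windows and their posets}
Fix nonzero vectors $b_1,\dots,b_s$ which generate the group $\ZZ^r$, and an integer $m\ge2$. Put $d=2ms$. Let $\beta_1,\dots,\beta_d$ be the list consisting of $m$ copies of $b_\ell$ and $m$ copies of $-b_\ell$ for each $\ell$. Let $\beta\colon\RR^d\to\RR^r$ be the linear map with $\beta(e_i)=\beta_i$. We grade $P=\kk[x_1,\dots,x_d]$ by giving $x_i$ the weight $\beta_i$, and set
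\[
R=P_0,\qquad X=\Spec R,\qquad M=\ZZ^d\cap\ker\beta .
\]

The variety $X$ is normal and toric of dimension $d-r$, and it has a fixed point. The lattice $M$ contains $(1,\dots,1)$, as well as $e_i+e_{i'}$ whenever $\beta_{i'}=-\beta_i$. Since $m\ge2$, for each $i$ some sum of the latter vectors vanishes in the $i$th coordinate and in no other. Thus the coordinates are the distinct primitive facet normals of the cone spanned by $M\cap\NN^d$. It follows that $P$ is the Cox ring of $X$, that the class group is $\ZZ^r$, and that $X$ is Gorenstein.

\begin{definition}\label{def: window}
A \newterm{window} is a zonotope
\[
\nabla=\delta+\sum_{\ell=1}^s\Big[-\frac m2,\frac m2\Big]\,b_\ell\subset\RR^r
\]
with no lattice point on its boundary. Its \newterm{window algebra} is the toric algebra
\[
A=\End_R\Big(\bigoplus_{\chi\in\nabla\cap\ZZ^r}P_\chi\Big)=\bigoplus_{\chi,\chi'\in\nabla\cap\ZZ^r}P_{\chi'-\chi}.
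\]
We put $\tnabla=\beta^{-1}(\nabla)\subset\RR^d$. The \newterm{window poset} is $S=\tnabla\cap\ZZ^d$ with the coordinatewise order.
\end{definition}

The set $\tnabla$ is closed and convex. The support function of $\nabla-\delta$ is
\[
h(\lambda)=\frac m2\sum_\ell|\lambda(b_\ell)|,\qquad\lambda\in(\RR^r)^*.
\]

For $v\in S$, let $\mathcal P_v$ be the indecomposable projective $A$-module at the vertex $\beta(v)$, generated in degree $v$. It has one basis element in each degree $w\in S$ with $w\ge v$. In other words, it is the part of the free module $P(-v)$ lying in degrees from $S$. So the modules $\mathcal P_v$ are the projective representations of the poset $S$, and the maps between them agree with the degree-preserving maps between the modules $P(-v)$.

Let $\kk_u$ be the simple top of $\mathcal P_u$. Its minimal resolution has terms
\[
\bigoplus_{v\ge u}\mathcal P_v\otimes T_j(u,v),\qquad\text{where } T_j(u,v)=\Tor_j^A(A/A_+,\kk_u)_v .
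\]
For $u<v$ in $S$, let $(u,v)_S=\{w\in S: u<w<v\}$. The bar resolution gives
\begin{equation}\label{eq: interval}
T_j(u,v)\cong\rH_{j-2}\big((u,v)_S\big),
\end{equation}
see \cite{Ci} and \cite[\S6]{FH}.

\subsection{Rounding}
The next lemma allows us to pass between the poset $S$ and the convex set $\tnabla$. It is here that the shape of the window is used.

\begin{lemma}\label{lem: rounding}
Let $a\le b$ be points of $\ZZ^d$. If the box $[a,b]$ meets $\tnabla$, then the poset $S\cap[a,b]$ is nonempty and contractible.
\end{lemma}
\begin{proof}
We induct on the sum of the coordinates of $b-a$. If $a\in S$, then the poset has a minimum. Suppose that $a\notin S$.

Move along a segment from $a$ to a point of $[a,b]\cap\tnabla$, and let $y$ be the first point of $\tnabla$ that we reach. Since $\nabla$ is a polytope, there is a functional $\lambda$ whose maximum on $\nabla$ is attained at $\beta(y)$ and which satisfies $\lambda(\beta(a))>\lambda(\beta(y))$. Set
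\[
J=\{i:\lambda(\beta_i)<0\text{ and }a_i<b_i\}.
\]
Any $w\in[a,b]\cap\tnabla$ has $\lambda(\beta(w))<\lambda(\beta(a))$, so $w_i>a_i$ for some $i\in J$. In particular $J\ne\emptyset$. Applying this to the smallest element of a chain, we see that the order complex of $S\cap[a,b]$ is covered by those of $S\cap[a+e_i,b]$ for $i\in J$. The intersections of this cover are the order complexes of $S\cap[a+e_F,b]$ for $\emptyset\ne F\subseteq J$. By induction and the nerve lemma, it is enough to show that each box $[a+e_F,b]$ meets $\tnabla$.

Changing the signs of some $b_\ell$, we may assume that $\lambda(b_\ell)\ge0$ for all $\ell$. Write $\beta(y)=\delta+\sum c_\ell b_\ell$ with $|c_\ell|\le m/2$. By maximality, $c_\ell=m/2$ whenever $\lambda(b_\ell)>0$. Let $y'\in[a+e_F,b]$ be the coordinatewise maximum of $y$ and $a+e_F$. Then $y'-y=\sum_{i\in F}t_ie_i$ with $0\le t_i\le1$. For $i\in F$, the weight $\beta_i$ is one of the $m$ copies of $-b_\ell$ for some $\ell$ with $\lambda(b_\ell)>0$. So passing from $y$ to $y'$ lowers each such $c_\ell$ by at most $m$, and leaves the other coefficients alone. Hence $y'\in\tnabla$.
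\end{proof}

\subsection{Betti numbers}
We need an elementary fact from convex geometry.

\begin{lemma}\label{lem: convex}
Let $U$ and $V$ be subsets of finite dimensional real vector spaces, and let $\Omega\subseteq U\times V$ be open. If the fibers of both projections of $\Omega$ are nonempty and convex, then $U$ and $V$ are homotopy equivalent.
\end{lemma}
\begin{proof}
The projection $\Omega\to U$ has locally constant local sections. A partition of unity combines them to a continuous section, since the fibers are convex. Straight lines in the fibers retract $\Omega$ onto the image of this section. Hence $\Omega\simeq U$, and likewise $\Omega\simeq V$.
\end{proof}

For $u\in S$ and $I\subseteq\{1,\dots,d\}$, define the open cone
\[
\Lambda(u,I)=\Big\{\lambda\in(\RR^r)^*:\ \lambda(\beta(u)-\delta)+\sum_{i\in I}\max(\lambda(\beta_i),0)>h(\lambda)\Big\}.
\]
It consists of the directions in which the zonotope $\beta([u,u+e_I])$ extends beyond the window. The following contains Theorem~\ref{thm: intro formula}, the case $u=v$ of which is trivial.

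\begin{theorem}\label{thm: formula}
Let $u<v$ in $S$. If $v-u\notin\{0,1\}^d$, then $T_j(u,v)=0$ for all $j$. If $v=u+e_I$, then
\[
T_j(u,v)\cong\rH^{\,|I|-1-j}\big(\Lambda(u,I)\big)\cong\rH^{\,|I|-1-j}\big(\beta([u,v])\setminus\nabla\big).
\]
\end{theorem}
\begin{proof}
Let $I$ be the support of $v-u$. Let $\Sigma$ be the complex of chains in $S\cap[u,v]$ which do not contain both $u$ and $v$. This is the suspension of $(u,v)_S$, so $T_j(u,v)\cong\rH_{j-1}(\Sigma)$ by \eqref{eq: interval}.

Consider the boxes $B=[u+e_i,v]$ and $B=[u,v-e_i]$ for $i\in I$. The order complexes of the posets $S\cap B$ cover $\Sigma$. Let $Y$ be the union of the convex polytopes $\tnabla\cap B$. An intersection of these boxes is either empty or a box with integral corners. By Lemma~\ref{lem: rounding}, the covers of $\Sigma$ and $Y$ have the same nerve, and both satisfy the hypothesis of the nerve lemma. Therefore
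\[
T_j(u,v)\cong\rH_{j-1}(Y).
\]

If $v_i-u_i\ge2$ for some $i$, then $[u+e_i,v]$ and $[u,v-e_i]$ already cover $[u,v]$. In this case $Y=\tnabla\cap[u,v]$ is nonempty and convex, which proves the first claim.

Now let $v=u+e_I$. The boxes $B$ are the facets of the cube $C=[u,v]$, so $Y=\partial C\cap\tnabla$. Alexander duality in the $(|I|-1)$-sphere $\partial C$ gives
\[
\rH_{j-1}(Y)\cong\rH^{\,|I|-1-j}(\partial C\setminus\tnabla).
\]
The center of $C$ is the midpoint of $u$ and $v$, so it lies in the convex set $\tnabla$. Hence radial projection from the center is a deformation retraction of $C\setminus\tnabla$ onto $\partial C\setminus\tnabla$.

Finally, consider the relation $\lambda(\beta(y)-\delta)>h(\lambda)$ between points $y\in C\setminus\tnabla$ and functionals $\lambda\in\Lambda(u,I)$. It is open. Its fibers are convex, as $h$ is convex, and they are nonempty by the definitions of the two sets. So $C\setminus\tnabla\simeq\Lambda(u,I)$ by Lemma~\ref{lem: convex}. The same argument, with $\beta(C)$ in place of $C$, shows that $\beta(C)\setminus\nabla\simeq\Lambda(u,I)$.
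\end{proof}

\begin{example}
If $r=1$, then $\beta([u,v])\setminus\nabla$ consists of at most two intervals, so $\bigoplus_jT_j(u,v)$ has dimension at most one. The case $s=1$, $b_1=1$, $m=2$, $\nabla=[-\frac12,\frac32]$ is the conifold. Call the variables of positive weight $x_1,x_2$ and those of negative weight $y_1,y_2$. For $u=0$ and the three variables $x_1,x_2,y_1$, we get $\beta([u,v])=[-1,2]$. This sticks out of the window on both sides, so $T_2(u,v)=\kk$. The corresponding relation is $x_1y_1x_2=x_2y_1x_1$.
\end{example}

\subsection{Crepancy and consistency}
In characteristic zero, the next statement is due to \v Spenko and Van den Bergh \cite[\S1.6]{SVdB}. We include a proof which works over any field.

\begin{proposition}\label{prop: nccr}
A window algebra is an NCCR of $X$, and its global dimension is $\dim X$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm: formula}, $T_j(u,v)=0$ for $j>d$. So the minimal bimodule resolution of $A$ has length at most $d$, and $A$ has finite global dimension.

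For the Cohen--Macaulay property we use the usual argument for conic modules, cf.\ \cite{BG}. Let $\gamma=\chi'-\chi$ with $\chi,\chi'\in\nabla\cap\ZZ^r$. Both points lie in the interior of $\nabla$, so $\gamma=\sum c_\ell b_\ell$ for some rational numbers with $|c_\ell|<m$. Spread $c_\ell$ evenly over the $m$ copies of $-b_\ell$ if $c_\ell\ge 0$, and over the $m$ copies of $b_\ell$ otherwise. This gives $\gamma=\beta(a)$ with $a\in\QQ^d$ and $-1<a_i\le0$ for all $i$. A point $w\in\ZZ^d$ is nonnegative if and only if $w-a$ is. Thus $w\mapsto w-a$ identifies the monomials of $P_\gamma$ with the nonnegative points of a coset of $M$ in $\frac1tM$, for a suitable integer $t\ge1$. So $P_\gamma$ is a direct summand of the $R$-module $\kk[\frac1tM\cap\RR^d_{\ge0}]$. The latter is a normal semigroup ring which is finite over $R$, hence maximal Cohen--Macaulay by \cite{Ho72}.

Therefore $A$ is an NCCR. The global dimension of an NCCR is $\dim X$, by the Auslander--Buchsbaum formula for orders, see \cite[Lemma 4.2]{VdB} and \cite[\S2]{IW}.
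\end{proof}

\begin{proposition}\label{prop: consistent}
If $m\ge r+2$, then the window algebra is consistent.
\end{proposition}
\begin{proof}
Suppose that $T_j(u,v)\ne0$ with $j\in\{1,2\}$. By Theorem~\ref{thm: formula}, $v=u+e_I$ and $\rH^{|I|-1-j}(\Lambda)\ne0$, where $\Lambda=\Lambda(u,I)$. We claim that $|I|=j$ and that all vertices of the cube $[u,v]$ lie in $S$.

An open subset of $\RR^r$ has no cohomology in degrees $\ge r$. Hence $|I|\le r+j\le m$. Let $n_\ell\le m$ be the number of indices in $I$ which belong to the $2m$ copies of $\pm b_\ell$. Up to a linear function of $\lambda$, the expression
\[
\lambda(\beta(u)-\delta)+\sum_{i\in I}\max(\lambda(\beta_i),0)-h(\lambda)
\]
equals $\sum_\ell\frac{n_\ell-m}2|\lambda(b_\ell)|$. So it is concave, and $\Lambda$ is convex. As $\Lambda$ has nonzero reduced cohomology, it must be empty. This means that $[u,v]\subseteq\tnabla$ and that $|I|-1-j=-1$, which proves the claim.

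The arrows of $Q$ are the cover relations of $S$, taken up to translation by $M$, and paths correspond to saturated chains. By \eqref{eq: interval} and the claim for $j=1$, every cover relation has the form $u<u+e_i$.

If the interval $(u,v)_S$ is connected, then any two saturated chains from $u$ to $v$ are linked by a sequence of such chains in which consecutive members share an interior element. So their difference lies in the ideal generated by the relations of smaller intervals. By \eqref{eq: interval} and the claim for $j=2$, it follows that $J_{\mathscr E}$ is generated by the differences $p^+-p^-$ of the two paths around a square
\[
u,\quad u+e_i,\quad u+e_{i'},\quad v=u+e_i+e_{i'}\qquad(i\ne i')
\]
with all four corners in $S$.

Given such a square, the point $u+(1,\dots,1)$ lies in $S$ and is larger than $v$. Let $q$ be the path given by a saturated chain from $v$ to this point. The paths completing $q$ to a cycle with label $(1,\dots,1)$ are those which start at $\beta(u)$ and have label $e_i+e_{i'}$. These are exactly $p^+$ and $p^-$, and they share neither their first nor their last arrow. Hence $p^+-p^-\in J_W$, and $J_W=J_{\mathscr E}$.
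\end{proof}

\section{Simplicial complexes inside minimal resolutions}

\subsection{The linear part}
Let $F$ be a complex of free $\ZZ^d$-graded $P$-modules. Tensoring $F$ with the exact sequence
\[
0\to\kk(-e_i)\to P/(x_i^2,\ x_{i'}: i'\ne i)\to\kk\to0
\]
gives a connecting homomorphism
\[
\theta_i\colon H_j(F\otimes_P\kk)_v\to H_{j-1}(F\otimes_P\kk)_{v-e_i}.
\]
It depends only on the homotopy type of $F$. When $F$ is minimal, $\theta_i$ is the matrix of coefficients of $x_i$ in the differential, from the generators of degree $v$ to those of degree $v-e_i$.

We apply this to the minimal resolution of $\kk_u$, replacing each $\mathcal P_v$ by $P(-v)$. If $v$ and $v-e_i$ lie in $S$, we obtain a map
\[
\theta_i\colon T_j(u,v)\to T_{j-1}(u,v-e_i)
\]
which is independent of any choice of bases. To compute it, we use a discrete version of the set $[u,v]\setminus\tnabla$. For $u\in S$ and $I\subseteq\{1,\dots,d\}$, let
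\[
O_I=\{F\subseteq I:\ u+e_F\notin S\},
\]
ordered by inclusion. The proof below adapts the description of linear parts in the Bernstein--Gelfand--Gelfand correspondence, cf.\ \cite[\S3]{EFS}.

\begin{proposition}\label{prop: linear part}
For the sets $I$ with $u+e_I\in S$, there are isomorphisms
\[
T_j(u,u+e_I)\cong\rH^{\,|I|-1-j}(O_I)
\]
under which each $\theta_i$ is, up to sign, restriction along $O_{I\setminus i}\subseteq O_I$.
\end{proposition}
\begin{proof}
Let $\widetilde C^\bullet(O_I)$ be the reduced cochain complex, with coboundary $\partial^*$. Form the complex of free $P$-modules
\[
G=\bigoplus_{I}P(-u-e_I)\otimes\widetilde C^\bullet(O_I),
\]
where $\widetilde C^t(O_I)$ is placed in homological degree $|I|-1-t$. Writing $g_I$ for the generator of $P(-u-e_I)$, the differential is
\[
g_I\otimes c\ \longmapsto\ (-1)^{|I|}\,g_I\otimes\partial^*c+\sum_{i\in I}\sgn(i,I)\,x_i\,g_{I\setminus i}\otimes c|_{O_{I\setminus i}},
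\]
with $\sgn(i,I)$ the usual Koszul sign. By construction,
\[
H_j(G\otimes_P\kk)_{u+e_I}=\rH^{\,|I|-1-j}(O_I),
\]
and $\theta_i$ is restriction up to sign.

Decompose $G=G'\oplus G''$ with $G'$ minimal and $G''$ contractible. If $u+e_I\notin S$, then $O_I$ has the maximum $I$ and so is acyclic. Hence all generators of $G'$ have their degrees in the poset
\[
D=S\cap[u,u+(1,\dots,1)].
\]

Next we compute the homology of $G$ in a degree $u+e_J\in D$. This graded piece has a basis of pairs $(I,\sigma)$, where $I\subseteq J$ and $\sigma$ is a possibly empty chain in $O_I$. Filter it by the length of $\sigma$. The associated graded complex is a direct sum over the chains $\sigma$ in $O_J$. Let $F$ be the largest element of $\sigma$, with $F=\emptyset$ if $\sigma$ is empty. The summand of $\sigma$ is the Koszul complex on the sets $I$ with $F\subseteq I\subseteq J$, which is exact unless $F=J$. Since $J\notin O_J$, the equality $F=J$ forces $J=\emptyset$. So $G$ is exact in every degree of $D$ other than $u$. In degree $u$ it is a single copy of $\kk$, in homological degree zero.

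The same then holds for $G'$. Consequently, the restriction of $G'$ to the degrees in $D$ is a minimal projective resolution of $\kk_u$ as a representation of $D$. So is the restriction of the minimal resolution of $\kk_u$ over $A$, since its generators have degrees $\ge u$. The two are isomorphic by uniqueness, and the proposition follows.
\end{proof}

\subsection{The window of a simplicial complex}\label{sec: construction}
Let $K$ be a simplicial complex with vertex set $[N]=\{1,\dots,N\}$. For $J\subseteq[N]$, write $K_J$ for the induced subcomplex. We take
\[
r=N+1,\qquad m=N+3 .
\]
The plan is to cut a copy of $K$ out of the boundary of the cube $[-m,m]^N$, and to realize what remains in a slice of a window.

For $w\in\ZZ^N\cap[-m,m]^N$, put
\[
\sigma(w)=\{a: w_a=m\},\qquad\tau(w)=\{a: w_a\ne-m\}.
\]
We call $w$ \newterm{excluded} if $\sigma(w)\ne\emptyset$ and $\tau(w)\in K$.

\begin{lemma}\label{lem: window}
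There are vectors $b_1,\dots,b_s$ generating $\ZZ^r$, the first $N$ of which are $e_1,\dots,e_N$, and a window $\nabla$ with the following property. For $w\in\ZZ^N\cap[-m,m]^N$, the point $(w,0)$ lies in $\nabla$ if and only if $w$ is not excluded.
\end{lemma}
\begin{proof}
For a face $\tau\in K$ and a vertex $a\in\tau$, let
\[
L_{a,\tau}(p)=p_a-\sum_{a'\notin\tau}p_{a'},\qquad f_\tau=N-|\tau|+1 .
\]
For $w\in\ZZ^N\cap[-m,m]^N$ we have $L_{a,\tau}(w)\le f_\tau m$, with equality exactly when $a\in\sigma(w)$ and $\tau(w)\subseteq\tau$. So $w$ is excluded if and only if equality holds for some pair $(a,\tau)$. Define the rational polytope
\[
\Pi=\Big\{p\in[-m,m]^N:\ L_{a,\tau}(p)\le\frac{f_\tau m}2-\frac14\ \text{ for all }a\in\tau\in K\Big\}.
\]
If $w$ is not excluded, then $L_{a,\tau}(w)\le f_\tau m-1$ for all pairs, so $w/2$ lies in the interior of $\Pi$. In particular, $0$ is an interior point.

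Let $p_0=0$, and let $p_1,\dots,p_z$ be the vertices of $\Pi$. Choose positive integers $h_t$, with $h_0=1$, so that the vectors $g_t=h_t\,(p_t,1)$ are integral. Our list $b_1,\dots,b_s$ is $e_1,\dots,e_N,g_0,\dots,g_z$. It generates $\ZZ^r$, because $g_0=e_r$. Consider the zonotopes
\[
Z=\sum_{t=0}^z[0,m]\,g_t,\qquad\nabla_0=\Big(\Big[-\frac m2,\frac m2\Big]^N\times\{0\}\Big)+Z-e_r .
\]
Then $\nabla_0$ is a translate of $\sum_\ell[-\frac m2,\frac m2]\,b_\ell$.

The slice of $Z$ at height one is $\Pi\times\{1\}$. Moreover, if $p$ is interior to $\Pi$, then $(p,1)=\sum c_tg_t$ with $0<c_t<1$ for all $t$, so $(p,1)$ is interior to $Z$. Now if $w$ is not excluded, then
\[
(w,0)=(w/2,0)+(w/2,1)-e_r
\]
is interior to $\nabla_0$. On the other hand, the slice of $\nabla_0$ at height zero is $[-\frac m2,\frac m2]^N+\Pi$, on which $L_{a,\tau}\le f_\tau m-\frac14$. So if $w$ is excluded, then $(w,0)\notin\nabla_0$.

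These finitely many conditions are preserved by small translations of $\nabla_0$. A generic small translate has no lattice point on its boundary, and we take it as $\nabla$.
\end{proof}

\begin{definition}
We write $A_K$ for the window algebra of the window in Lemma~\ref{lem: window}.
\end{definition}

Note that $0\in\nabla$, so the structure sheaf belongs to our collection. Also, the lattice data defining $A_K$ do not involve $\kk$.

For $a\in[N]$, let $\mathsf X_a$ and $\mathsf Y_a$ be the sets of $m$ indices belonging to the copies of $b_a=e_a$ and of $-b_a$, respectively. Choose one index $i_a\in\mathsf X_a$. For $J\subseteq[N]$, put
\[
I_J=\bigcup_{a\in[N]}(\mathsf X_a\cup\mathsf Y_a)\ \setminus\ \{i_a: a\notin J\},\qquad v_J=e_{I_J}.
\]
Any $F\subseteq I_{[N]}$ has weight $\beta(e_F)=(w(F),0)$, where
\[
w(F)_a=|F\cap\mathsf X_a|-|F\cap\mathsf Y_a|.
\]
The coordinates of $w(I_J)$ are $0$ or $-1$, so this point is not excluded and $v_J\in S$. We can now state Theorem~\ref{thm: intro universal} precisely.

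\begin{theorem}\label{thm: universal}
The algebra $A_K$ is a consistent NCCR of global dimension $\dim X$. For $J\subseteq[N]$ there are isomorphisms
\[
T_j(0,v_J)\cong\rH^{\,|I_J|-1-j}(K_J).
\]
Under them, for $a\in J$, the map $\theta_{i_a}\colon T_j(0,v_J)\to T_{j-1}(0,v_{J\setminus a})$ is, up to sign, restriction from $K_J$ to $K_{J\setminus a}$.
\end{theorem}
\begin{proof}
The first sentence follows from Propositions~\ref{prop: nccr} and~\ref{prop: consistent}, since $m=r+2$.

We apply Proposition~\ref{prop: linear part} with $u=0$. By Lemma~\ref{lem: window}, $O_{I_J}$ consists of the sets $F\subseteq I_J$ for which $w(F)$ is excluded. Abbreviate $\sigma(F)=\sigma(w(F))$ and $\tau(F)=\tau(w(F))$, and define
\[
\pi(F)=\{a:\mathsf X_a\subseteq F\}.
\]
Then $\pi(F)\subseteq J$ and $\sigma(F)\subseteq\pi(F)\subseteq\tau(F)$. So $\pi$ is an order-preserving map from $O_{I_J}$ to the poset of nonempty faces of $K_J$. It commutes with the inclusions obtained by enlarging $J$. Hence it suffices to show that $\pi$ is a homotopy equivalence.

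Fix a nonempty face $\rho$ of $K_J$ and consider the poset $\{F\in O_{I_J}:\pi(F)\subseteq\rho\}$. Apply the following three operations in turn.
\begin{enumerate}
\item Add $\mathsf Y_a$ to $F$ for every $a\notin\rho$. This does not change $\pi(F)$, nor $\sigma(F)\subseteq\rho$, and it can only shrink $\tau(F)$.
\item Remove $\mathsf X_a$ from $F$ for every $a\notin\rho$. Again $\pi(F)$ and $\sigma(F)$ are unchanged, and now $\tau(F)\subseteq\rho$.
\item Add $\mathsf X_a$ to $F$ for every $a\in\rho$, which is possible as $\rho\subseteq J$. This can only enlarge $\sigma(F)$, and now $\pi(F)=\tau(F)=\rho$.
\end{enumerate}
Each operation is an order-preserving self-map of the image of the previous one, and is comparable with the identity. The final image has the minimum
\[
\bigcup_{a\in\rho}\mathsf X_a\cup\bigcup_{a\notin\rho}\mathsf Y_a .
\]
So our poset is contractible, and Quillen's fiber lemma applies.
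\end{proof}

\begin{corollary}\label{cor: characteristic}
For every prime $p$, there is a consistent toric NCCR whose minimal bimodule resolution has more generators in characteristic $p$ than in characteristic zero.
\end{corollary}
\begin{proof}
Take $A_K$, where $H_1(K;\ZZ)=\ZZ/p$. By \eqref{eq: interval} and the universal coefficient theorem, each $\dim T_j(u,v)$ is at least as large in characteristic $p$ as in characteristic zero. By Theorem~\ref{thm: universal}, the inequality is strict for $u=0$, $v=v_{[N]}$ and some $j$.
\end{proof}

\section{Cellular resolutions}

\subsection{Incidence complexes}
A toric algebra $A$ has a basis of monomials, which is closed under nonzero products. Its integral span is a ring $A_\ZZ$ with $A=A_\ZZ\otimes\kk$.

Consider a complex of projective bimodules, over $A$ or over $A_\ZZ$. Suppose that its terms are direct sums of indecomposable projectives with chosen homogeneous generators $[\eta]$, each attached to a head vertex and a tail vertex. The terms then have a basis of elements $p\,[\eta]\,q$, where $p$ and $q$ are monomials.

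\begin{definition}\label{def: incidence}
Let $\mathsf C$ be a set of scalars containing $0$. The complex has \newterm{coefficients in $\mathsf C$} if the generators can be chosen so that the coordinates of every $\partial[\eta]$ in this basis lie in $\mathsf C$.

An \newterm{incidence complex} is a complex of finitely generated graded projective $A_\ZZ$-bimodules, augmented to $A_\ZZ$, with coefficients in $\{0,\pm1\}$. We say that a resolution of $A$ \newterm{comes from} an incidence complex if it is obtained from one by tensoring with $\kk$.
\end{definition}

The complexes \eqref{eq: cellular} come from incidence complexes. Indeed, they are graded by the labels of the cells, and the identities satisfied by an incidence function, which give $\partial^2=0$, hold in $\ZZ$. The same is true of any complex built in the manner of \cite{BS} from a labelled regular cell complex, or from a periodic one such as the universal cover of a subdivided torus.

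\subsection{Lines in a plane}
We now choose the simplicial complex. Let $n\ge3$. Start with a wedge of circles $\gamma_0,\dots,\gamma_{n-2}$, and attach $2$-cells as follows:
\begin{itemize}
\item a cell $D_t$ along $\gamma_t$, for $0\le t\le n-2$;
\item a cell $E$ along $\gamma_0\gamma_1\cdots\gamma_{n-2}$;
\item a cell $D_\infty$ along $\gamma_1\gamma_2^2\cdots\gamma_{n-2}^{n-2}$.
\end{itemize}
Let $K(n)$ be a triangulation subdividing this CW complex, such that each of the $n$ cells $D_0,\dots,D_{n-2},D_\infty$ has a vertex $a_t$ in its interior.

\begin{lemma}\label{lem: lines}
Let $K=K(n)$, and suppose that $\kk$ has characteristic zero or characteristic greater than $n-2$. Then $H^2(K)$ has dimension two, and each $H^2(K\setminus a_t)$ has dimension one. The kernels of the restriction maps $H^2(K)\to H^2(K\setminus a_t)$ are $n$ distinct lines.
\end{lemma}
\begin{proof}
Here $K\setminus a_t$ is the subcomplex induced on the vertices other than $a_t$. As $K$ is two-dimensional, $H_2(K)$ is the space of $2$-cycles. In cellular terms, these are
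\[
xE+yD_\infty-\sum_{t=0}^{n-2}(x+ty)D_t,\qquad(x,y)\in\kk^2 .
\]
In the corresponding simplicial cycle, each triangle carries, up to sign, the coefficient of the cell containing it. So $H_2(K\setminus a_t)$ is the subspace of cycles in which $D_t$ has coefficient zero. These subspaces are the lines $x+ty=0$ for $0\le t\le n-2$, and the line $y=0$. They are distinct by the assumption on $\kk$. The kernels in question are their annihilators in $H^2(K)=H_2(K)^*$.
\end{proof}

\begin{proposition}\label{prop: obstruction}
Let $n$ and $\kk$ be as in Lemma~\ref{lem: lines}. If the minimal bimodule resolution of $A_{K(n)}$ has coefficients in $\mathsf C\subseteq\kk$, then the nonzero vectors of $\mathsf C^2$ span at least $n$ distinct lines in $\kk^2$.
\end{proposition}
\begin{proof}
Tensor the bimodule resolution with $\kk_0$. The result is the minimal resolution of $\kk_0$. Its generators come from those $[\eta]$ whose tail is the vertex $0$. The terms of $\partial[\eta]$ with a nonconstant monomial on the side of the tail are killed. In the remaining terms, the other monomial is determined by the degrees of the two generators. We thus obtain bases of the spaces $T_j(0,v)$ in which all of the maps $\theta_i$ have entries in $\mathsf C$.

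Let $K=K(n)$, with vertex set $[N]$, and take $j=|I_{[N]}|-3$. By Theorem~\ref{thm: universal}, the $n$ maps
\[
\theta_{i_{a_t}}\colon T_j(0,v_{[N]})\to T_{j-1}(0,v_{[N]\setminus a_t})
\]
are, up to sign, the restriction maps $H^2(K)\to H^2(K\setminus a_t)$. By Lemma~\ref{lem: lines}, their matrices are nonzero $1\times2$ matrices with distinct kernels. These are $n$ pairwise non-proportional vectors in $\mathsf C^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $A=A_{K(5)}$. Part (1) is contained in Theorem~\ref{thm: universal}.

For part (2), first suppose that $\kk$ has characteristic different from $2$ and $3$. The nonzero vectors in $\{0,\pm1\}^2$ span only four lines, namely those through $(1,0)$, $(0,1)$, $(1,1)$ and $(1,-1)$. By Proposition~\ref{prop: obstruction} with $n=5$, the minimal bimodule resolution does not have coefficients in $\{0,\pm1\}$. In particular, it does not come from an incidence complex.

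Now let $\kk$ have characteristic $p\in\{2,3\}$. Suppose that $\mathsf F\to A_\ZZ$ is an incidence complex such that $\mathsf F\otimes\kk$ is the minimal resolution. In each $\ZZ^d$-degree, the augmented complex consists of finitely generated free abelian groups, and it becomes exact modulo $p$. So its homology groups are finite, and $\mathsf F\otimes\QQ$ is a resolution of $A_\ZZ\otimes\QQ$. This resolution is minimal. Indeed, a term of the differential in which both monomials are constant would have coefficient $\pm1$, and so would survive in $\mathsf F\otimes\kk$. This contradicts the case $\kk=\QQ$ treated above.
\end{proof}

Enlarging the set of allowed incidence numbers does not repair the conjecture.

\begin{corollary}\label{cor: finite set}
Let $\kk$ have characteristic zero, and let $\mathsf C\subset\kk$ be finite. There is a consistent toric NCCR whose minimal bimodule resolution does not have coefficients in $\mathsf C$.
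\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop: obstruction} with $n>\max(2,|\mathsf C|^2)$.
\end{proof}

\begin{remark}
The argument involves only the minimal resolution of the single simple module $\kk_0$. So even this one-sided resolution cannot be read off from a regular cell complex. On the other hand, in characteristic zero we have not ruled out that each individual minimal resolution is supported on some CW complex with unrestricted integer incidence numbers.
\end{remark}

Conjecture~\ref{conj: CQV} holds for dimer algebras by \cite{CQV}, while our examples have large dimension and large class group. This leaves the following.

\begin{question}
What is the smallest dimension in which Conjecture~\ref{conj: CQV} fails? Does it hold in dimension four, or for the algebras coming from tilting bundles on smooth toric Fano varieties?
\end{question}

\end{document}
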